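\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{dfn}{Definition}
\newtheorem{question}{Question}[section]

\def\G{{\mathcal G}}
\def\P{{\mathcal P}}
\def\D{{\mathcal D}}
\def\M{{\mathcal M}}
\def\R{{\mathcal R}}
\def\F{{\mathcal F}}
\newcommand{\pet}[2]{#1\langle #2\rangle}

\title{Thresholds for Degeneracy, Choosability and Colorability\\ in All Minor-Closed Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G(p)$ be obtained from an $n$-vertex graph $G$ by keeping each edge independently with probability $p$. Liu and Wei asked for the threshold below which $G(p)$ is $(r-1)$-degenerate, $r$-choosable or $r$-colorable for all $G$ in a given proper minor-closed family. They found the first two thresholds for $H$-minor free graphs for many pairs $(r,H)$.

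We determine all three thresholds, up to a constant factor, for every $r\geq 2$ and every proper minor-closed family. The threshold is $\Theta(n^{-1/q})$, where $q$ is the least number of edges in an obstruction that can be duplicated arbitrarily often within the family, and it is $\Theta(1)$ if there is no such obstruction. In particular, the threshold for $3$-colorability of planar graphs is $\Theta(n^{-1/6})$, which answers a question of Reichman. The main tool is an exponential bound on the number of subgraphs with no duplicable part.
\end{abstract}

\section{Introduction}

For a graph $G$ and $p\in[0,1]$, we write $G(p)$ for the spanning subgraph of $G$ that keeps each edge independently with probability $p$. Colorings of $G(p)$ have mostly been studied when $G$ is complete or has large chromatic number; see \cite{BKN}. Liu and Wei \cite{LW} considered instead sparse host graphs taken from a minor-closed family. Their starting point was the following question.

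\begin{question}[Reichman, see \cite{LW}]\label{q:planar}
How small must $p$ be to ensure that $G(p)$ is $3$-colorable with high probability, whenever $G$ is an $n$-vertex planar graph?
\end{question}

They placed the answer between $n^{-1/5}$ and $n^{-1/6}$, as a consequence of general results on degeneracy and choosability. In this paper we determine the thresholds for degeneracy, choosability and colorability in every proper minor-closed family. The simplest consequence answers Question \ref{q:planar}.

\begin{corollary}\label{cor:planar}
The threshold for planar graphs and $3$-colorability is $\Theta(n^{-1/6})$.
\end{corollary}

More generally, the thresholds turn out to be the same on all surfaces.

\begin{corollary}\label{cor:surface}
For the graphs embeddable in any fixed surface, the thresholds have the orders given in Table \ref{table}. Here $q_0$ is an integer with $11\leq q_0\leq 20$ that does not depend on the surface.
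\end{corollary}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|}
\hline
 & $(r-1)$-degenerate & $r$-choosable & $r$-colorable\\
\hline\hline
$r=2$ & $n^{-1/2}$ $(*)$ & $n^{-1/2}$ $(*)$ & $n^{-1/3}$\\ \hline
$r=3$ & $n^{-1/5}$ $(*)$ & $n^{-1/5}$ $(*)$ & $n^{-1/6}$\\ \hline
$r=4$ & $n^{-1/11}$ & $n^{-1/q_0}$ & $1$\\ \hline
$r=5$ & $n^{-1/29}$ & $1$ & $1$\\ \hline
$r\geq 6$ & $1$ & $1$ & $1$\\ \hline
\end{tabular}
\caption{Thresholds on a fixed surface. The entries marked $(*)$ are due to Liu and Wei \cite{LW}.}
\label{table}
\end{table}

For planar graphs, the ranges obtained in \cite{LW} for the integers $11$, $29$ and $q_0$ were $[9,12]$, $[14,30]$ and $[9,219]$. The entries equal to $1$ are classical in the plane, but not on other surfaces. They say, for example, that on a fixed surface $G(p)$ is $4$-colorable with high probability whenever $p\to0$, however slowly.

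\subsection{Definitions and main questions}

A graph property is \emph{monotone} if it is closed under taking subgraphs. A family is \emph{minor-closed} if it is closed under taking minors, and \emph{proper} if it omits some graph. The family of $H$-minor free graphs is denoted by $\M(H)$. We use the notion of threshold from \cite{LW}.

\begin{dfn}
Let $\G$ be an infinite minor-closed family and $\P$ a monotone property. A function $p_\G^\P:\mathbb N\to[0,1]$ is a {\rm threshold} for $\G$ and $\P$ if the following hold, where $G_n$ denotes an $n$-vertex member of $\G$.
\begin{enumerate}
\item If $p/p_\G^\P\to0$, then $\Pr(G_n(p)\in\P)\to1$ for every sequence $(G_n)$.
\item For some sequence $(G_n)$, we have $\Pr(G_n(p)\in\P)\to0$ whenever $p/p_\G^\P\to\infty$.
\end{enumerate}
For a finite family the threshold is $\Theta(1)$ by convention.
\end{dfn}

Throughout, $r\geq2$ is an integer. We write $\D_r$ for the property of being $(r-1)$-degenerate, that is, of having no subgraph of minimum degree at least $r$. We write $\chi_r^\ell$ for $r$-choosability and $\chi_r$ for $r$-colorability. Thus $\D_r\subseteq\chi_r^\ell\subseteq\chi_r$.

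\begin{question}[Liu and Wei \cite{LW}]\label{q:main}
Given a proper minor-closed family $\G$ and $\P\in\{\D_r,\chi_r^\ell,\chi_r\}$, what is $p_\G^\P$?
\end{question}

They also posed this question for the property of having no $r$-regular subgraph. We do not settle that case; see Section \ref{sec:remarks}.

Let $\tau$ be the vertex-cover number of $H$, let $\vee$ denote the join, and let $tG$ denote $t$ disjoint copies of $G$. The main theorem of \cite{LW} answers Question \ref{q:main} for $\G=\M(H)$ and $\P\in\{\D_r,\chi_r^\ell\}$ when $\tau>r$, when $\tau\leq1$, when $H$ has minimum degree at least $r$, and when $H$ is not a subgraph of any $K_{\tau-1}\vee tK_{r+2-\tau}$. For the other graphs $H$, that paper gives a lower bound, which is never larger than $n^{-1/\binom{r+1}{2}}$. Its bounds for other families come from comparison with some $\M(H)$, and it determines the threshold for $\chi_r$ only in a few cases.

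\subsection{Our results}

The answer is stated in terms of the construction that Liu and Wei used for their upper bounds. We keep their words ``heart'' and ``type''.

\begin{dfn}
A {\rm petal} is a graph $F$ with a specified, possibly empty, stable set $I$, such that $F-I$ is nonempty and connected and every vertex of $I$ has a neighbor in $F$. We call $I$ the {\rm heart}, $V(F)-I$ the {\rm interior}, and $|E(F)|$ the {\rm type} of $F$.

The graph $F\wedge_tI$ consists of $t$ copies of $F$ that share $I$ and are otherwise disjoint. The petal is {\rm duplicable} in $\G$ if $F\wedge_tI\in\G$ for every $t$.
\end{dfn}

\begin{dfn}\label{def:obs}
A petal $F$ with heart $I$ is
\begin{itemize}
\item a {\rm $\D_r$-obstruction} if every interior vertex has degree at least $r$ in $F$;
\item a {\rm $\chi_r^\ell$-obstruction} if $F-I$ is not colorable from some lists with $|L(v)|\geq r-|N_F(v)\cap I|$ for all interior vertices $v$;
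\item a {\rm $\chi_r$-obstruction} if $|I|\leq1$ and $F$ is not $r$-colorable.
\end{itemize}
Let $q(\G,\P)$ be the least type of a $\P$-obstruction that is duplicable in $\G$, or $\infty$ if there is none.
\end{dfn}

\begin{theorem}\label{thm:main}
Let $\G$ be a proper minor-closed family, let $r\geq2$, let $\P\in\{\D_r,\chi_r^\ell,\chi_r\}$, and let $q=q(\G,\P)$. There is a constant $\kappa$ such that the following hold for all $n$-vertex graphs $G\in\G$ and all $p\in[0,1]$.
\begin{enumerate}
\item If $q<\infty$, then $\Pr(G(p)\notin\P)\leq\kappa(p+np^q)$, and $p_\G^\P=\Theta(n^{-1/q})$.
\item If $q=\infty$, then $\Pr(G(p)\notin\P)\leq\kappa p$, and $p_\G^\P=\Theta(1)$.
\end{enumerate}
\end{theorem}

So no logarithmic factors occur, and no threshold tends to zero more slowly than every negative power of $n$. By Theorem \ref{thm:main} and Section \ref{sec:upper}, the three cases of Definition \ref{def:obs} have a common description: $q(\G,\P)$ is the least type of a duplicable petal with $F\wedge_tI\notin\P$ for some $t$.

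For colorability the answer is particularly simple.

\begin{corollary}\label{cor:color}
For every proper minor-closed family $\G$, we have $p_\G^{\chi_r}=\Omega(n^{-1/\binom{r+1}2})$. This is the correct order if and only if $\G$ contains $tK_{r+1}$ for all $t$ or contains $K_1\vee tK_r$ for all $t$. If neither holds and $r\leq5$, then $p_\G^{\chi_r}=\Theta(1)$.
\end{corollary}

Evaluating $q(\G,\P)$ for a particular family is an extremal problem with no randomness in it, and it can be hard. For instance, $q(\M(K_{r+1}),\chi_r)=\infty$ exactly when all $K_{r+1}$-minor free graphs are $r$-colorable. This is Hadwiger's conjecture, which holds for $r\leq5$ \cite{RST} and for which a recent preprint \cite{OAI} gives counterexamples with $r$ large. Theorem \ref{thm:main} does not depend on these results.

The case $q=\infty$ rests on a counting theorem. If $C$ induces a connected subgraph of a graph $R$, let $\pet RC$ be the petal with interior $C$ and heart $N_R(C)$ whose edges are the edges of $R$ incident with $C$. These are the \emph{petals of $R$}.

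\begin{theorem}\label{thm:count}
For every proper minor-closed family $\G$ there is a constant $\kappa$ such that, for all $m$, every $G\in\G$ has at most $\kappa^m$ subgraphs on $m$ vertices that have no petal duplicable in $\G$.
\end{theorem}

A bound depending only on $m$ and $\G$ follows from a theorem of Liu \cite{Liu}, and for surfaces from the work of Huynh, Joret and Wood \cite{HJW}, which builds on that of Eppstein \cite{Epp}. What is new here is that the bound is exponential. This allows a union bound over subgraphs of all sizes.

\section{Proof ideas and organization}

\subsection{Notation and known results}

Graphs are finite and simple. For a vertex set $C$, we write $N_G(C)$ for the set of vertices outside $C$ with a neighbor in $C$. A vertex set is \emph{connected} if it is nonempty and induces a connected graph. An \emph{embedding} of $H$ in $G$ is an injective homomorphism $\phi$, and $\phi(H)$ is the corresponding subgraph of $G$.

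The theorems are trivial for finite families. So from now on we fix an infinite proper minor-closed family $\G$ and an integer $h\geq2$ with $K_{h,h}\notin\G$. Constants may depend on $\G$ and $\P$. We use the following results.

\begin{enumerate}
\item[(F1)] The family $\G$ has finitely many excluded minors \cite{RS20}.
\item[(F2)] There is a constant $\gamma$ such that for every $m$-vertex $H\in\G$ and every $\rho\geq1$, some set $B$ of at most $\gamma m/\sqrt\rho$ vertices leaves only components with at most $\rho$ vertices in $H-B$. This is the iterated form of the separator theorem \cite{AST}.
\item[(F3)] There is a constant $\alpha$ such that $\G$ has at most $\alpha^m$ non-isomorphic graphs on $m$ vertices \cite{AFS}; see also \cite{BBK}.
\item[(F4)] Given a linear order of $V(G)$, let $W_q(x)$ be the set of vertices $y$ for which some $x$--$y$ path of length at most $q$ has $y$ as its smallest vertex. In particular $x\in W_q(x)$. For every $q$ there is $w$ such that every $G\in\G$ has an order with $|W_q(x)|\leq w$ for all $x$ \cite{HOQRS}.
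\item[(F5)] For all $h$ and $k$, every sufficiently long sequence of sets of size less than $h$ has $k$ terms whose pairwise intersections are all equal. This is the sunflower lemma \cite{ER}, with repeated sets allowed.
\end{enumerate}

\subsection{Proof ideas}

The upper bounds come from the graphs $F\wedge_tI$, as in \cite{LW}. The lower bounds need three ideas.

The first is the proof of Theorem \ref{thm:count}. We reveal an embedding of a graph $H$ one vertex at a time. At each step we choose a connected set of unrevealed vertices and list them as $c_1,c_2,\ldots$. Either the possible images of this set are spread out, which gives many disjoint copies of it, or some $c_i$ has its image in a known set of size $O(i^3)$. Revealing that image then costs $O(1+\log i)$ bits. We choose the sets and the lists so that the total cost is $O(|V(H)|)$. The dichotomy is inspired by the use of spread measures in \cite{ALWZ,FKNP}. What we add is the dependence on $i$ and the accounting that goes with it.

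The second idea concerns finite $q$. As with the signature collections of \cite{LW}, we look for $O(n)$ sets of $q$ edges, one of which must survive if $G(p)\notin\P$. We obtain them from the order in (F4). The subgraphs that escape this argument are those covered by the counting theorem, and together they contribute probability $O(p)$.

The third idea is needed because colorability is not a local property: a small petal can force two heart vertices to have equal colors. We therefore color with the smallest available colors, so that a large color certifies that many edges have survived. This alone proves the lower bound in Corollary \ref{cor:planar}. Order the vertices of a planar graph $G$ so that each has at most five earlier neighbors, and color $G(p)$ greedily. A vertex of color $4$ has earlier neighbors of colors $1,2,3$, and each of these has earlier neighbors of all smaller colors. This exhibits $3+2+1$ surviving edges, which can be chosen in at most $5^6n$ ways. So the failure probability is at most $5^6np^6$.

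\subsection{Organization of the paper}

Section \ref{sec:upper} gives the upper bounds. Section \ref{sec:free} introduces free petals, and Section \ref{sec:count} proves the counting theorem. The main results are proved in Section \ref{sec:main}, and Section \ref{sec:remarks} contains remarks and open questions. The planar computations are in the appendix.

\section{Upper bounds for the threshold probabilities}\label{sec:upper}

The two lemmas in this section adapt arguments from \cite[Section 3]{LW}.

\begin{lemma}\label{lem:upper}
Let $\P$ be monotone, and let $F$ be a duplicable petal of type $q\geq1$ with heart $I$. If $F\wedge_kI\notin\P$ for some $k$, then $p_\G^\P=O(n^{-1/q})$.
\end{lemma}

\begin{proof}
Let $G_n\in\G$ be an $n$-vertex subgraph of $F\wedge_nI$ that contains $\Theta(n)$ of the copies of $F$ in full. These copies are edge-disjoint, so the number that survive in $G_n(p)$ is binomial with mean $\Theta(np^q)$. If $np^q\to\infty$, then at least $k$ survive with probability tending to $1$.
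\end{proof}

\begin{lemma}\label{lem:obs}
If $\P\in\{\D_r,\chi_r^\ell,\chi_r\}$ and $F$ is a $\P$-obstruction with heart $I$, then $F\wedge_kI\notin\P$ for some $k$.
\end{lemma}

\begin{proof}
For $\chi_r$ take $k=1$. For $\D_r$, the graph $F\wedge_rI$ has minimum degree at least $r$.

For $\chi_r^\ell$, let $L$ be the lists in Definition \ref{def:obs}, and let $k=r^{|I|}$. Give the vertices of $I$ pairwise disjoint lists of $r$ new colors. Assign one copy of $F$ to each coloring $g$ of $I$ from these lists. In that copy, give each interior vertex $v$ the list $L(v)\cup g(N_F(v)\cap I)$, which has size at least $r$. No coloring $g$ extends to its own copy.
\end{proof}

\section{Free petals}\label{sec:free}

We first show that a fixed number of copies certifies duplicability, whatever the size of the petal. The proof is a standard use of the folios of Robertson and Seymour \cite{RS13}.

\begin{lemma}\label{lem:folio}
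There is a constant $t_0\geq h$ with the following property. If a graph $G\in\G$ contains, as subgraphs, petals $F_1,\ldots,F_{t_0}$ with the same heart $I$ and pairwise disjoint interiors, then some $F_i$ is duplicable.
\end{lemma}

\begin{proof}
Contracting the interiors shows that $|I|<h$. By (F1), the excluded minors of $\G$ have at most $\nu$ vertices, for some constant $\nu$. Given a list of at most $h+\nu$ disjoint connected sets in $F_i$, record which vertices of $I$ each set contains and which pairs of sets are adjacent. Call this record a \emph{pattern} of $F_i$. The number of possible patterns is bounded in terms of $h$ and $\nu$. So if $t_0$ is large enough, we may assume that $F_1,\ldots,F_{t_1}$ have the same set of patterns, where $t_1=h+\nu^2$.

Suppose that $F_1$ is not duplicable. Then some $F_1\wedge_tI$ has an excluded minor $H$ as a minor. We may take $t=t_1$. Indeed, it suffices to keep one copy of $F_1$ for each branch set disjoint from $I$, one for each edge of $H$, and fewer than $h$ further copies to keep the other branch sets connected.

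Within one copy of $F_1$, the branch sets split into connected pieces, each of which meets $I$ or is a whole branch set. So there are at most $h+\nu$ pieces, and they define a pattern. For each $i\leq t_1$, realize the pattern of the $i$th copy in $F_i$. The new pieces meet $I$ in the same vertices as the old ones and have the same adjacencies. Hence they combine into an $H$-minor of $G$, a contradiction.
\end{proof}

Fix $\epsilon=(4t_0h)^{-2}$. A random sequence $(y_1,\ldots,y_k)$ of vertices is \emph{spread} if
\[
\Pr(y_i=v)\leq\epsilon i^{-3}\qquad\text{for every index $i$ and every vertex $v$.}
\]
The decay in $i$ makes the next lemma hold for sequences of any length.

\begin{lemma}\label{lem:disjoint}
Take at most $2t_0h$ independent spread sequences and a set $U$ of at most $2t_0h$ vertices. With positive probability, the sequences are pairwise disjoint and avoid $U$.
\end{lemma}

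\begin{proof}
Two of the sequences meet with probability at most
\[
\sum_{i,j\geq1}\epsilon\max\{i,j\}^{-3}=\epsilon\sum_{k\geq1}(2k-1)k^{-3}<3\epsilon.
\]
One sequence contains a given vertex with probability at most $\epsilon\sum_i i^{-3}<2\epsilon$. So the probability of failure is less than $(\frac32+2)\epsilon(2t_0h)^2<1$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $\F$ be a finite family of sequences of $k$ vertices. Then either
\begin{enumerate}
\item some random member of $\F$ is spread, or
\item there are sets $Y_1,\ldots,Y_k$ with $|Y_i|\leq i^3/\epsilon$ such that every $(y_1,\ldots,y_k)\in\F$ has $y_i\in Y_i$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the members of $\F$ nonnegative weights of maximum total, subject to the condition that for all $i$ and $v$, the members with $y_i=v$ have total weight at most $\epsilon i^{-3}$. If the total is at least $1$, normalizing gives Statement 1. Otherwise, let $Y_i$ be the set of vertices $v$ for which the condition for $(i,v)$ is tight. Then $|Y_i|\epsilon i^{-3}<1$. No weight can be increased, so Statement 2 holds.
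\end{proof}

\begin{dfn}
Let $G\in\G$. A petal $F\subseteq G$ is {\rm free} if there are an ordering $c_1,\ldots,c_k$ of its interior and a random embedding $\theta$ of $F$ in $G$, fixing every heart vertex, such that $(\theta(c_1),\ldots,\theta(c_k))$ is spread.

For $S\subseteq V(G)$, a nonempty subgraph $R$ of $G$ is {\rm $S$-rigid} if it has no isolated vertex and no free petal $\pet RC$ with $C\cap S=\emptyset$.
\end{dfn}

\begin{lemma}\label{lem:free}
A free petal is duplicable, and its heart has fewer than $h$ vertices.
\end{lemma}

\begin{proof}
Lemma \ref{lem:disjoint} gives $t_0$ copies of the petal with the same heart and disjoint interiors. Apply Lemma \ref{lem:folio}, and recall that $K_{h,h}\notin\G$.
\end{proof}

\section{Counting rigid subgraphs}\label{sec:count}

Let $H\in\G$ and $X\subsetneq V(H)$. We think of $X$ as the set of vertices whose images have been revealed. A connected set $C\subseteq V(H)-X$ is \emph{$X$-pinned} if it is the vertex set of a component of $H-X$, or if $|N_H(C)\cap X|\geq h$. The next lemma says in which order to reveal the vertices.

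\begin{lemma}\label{lem:order}
There is a constant $\Lambda\geq1$ such that for every $m$-vertex $H\in\G$, one can assign to each $X\subsetneq V(H)$ an $X$-pinned set $C(X)$ and an ordering of $C(X)$ with the following property. If $X_0\subset X_1\subset\cdots\subset X_u\subseteq V(H)$, where $X_t$ is obtained from $X_{t-1}$ by adding the $i_t$-th vertex of $C(X_{t-1})$, then $i_1i_2\cdots i_u\leq\Lambda^m$.
\end{lemma}

\begin{proof}
For each integer $j\geq0$, use (F2) to fix a set $B_j$ with $|B_j|\leq\gamma m2^{-j/2}$ such that the components of $H-B_j$ have at most $2^j$ vertices. Call the vertex sets of these components \emph{$j$-cells}.

Let $C(X)$ be a smallest $X$-pinned set. A vertex of $C(X)$ is \emph{$j$-old} if it lies in a $j$-cell that meets $X$. Order the vertices of $C(X)$ by the least $j$ for which they are $j$-old, breaking ties arbitrarily. Vertices that are not $j$-old for any $j$ come last.

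\begin{claim}\label{claim:old}
At most $4h2^j$ vertices of $C(X)$ are $j$-old.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:old}:}
Suppose not, and write $C=C(X)$. Then $|C|>4h2^j$, and we can mark $4h$ vertices of $C$ that lie in distinct $j$-cells meeting $X$. Traversing a spanning tree gives a closed walk of length $2|C|-2$ through all vertices of $H[C]$. Cut it into four walks of length at most $|C|/2$. One of them contains $h$ marked vertices.

From each of these $h$ vertices, follow a path in its cell towards $X$, and stop just before the first vertex of $X$. These paths and the walk together form a connected set in $H-X$ with at least $h$ neighbors in $X$. This set is $X$-pinned and has at most $|C|/2+1+h(2^j-1)<|C|$ vertices, a contradiction. $\Box$

\medskip
Now consider a sequence $X_0\subset\cdots\subset X_u$ as in the statement, and let $v_t$ be the vertex added at step $t$.

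\begin{claim}\label{claim:steps}
For every $j\geq0$, at most $(h+1)|B_j|$ steps $t$ have $i_t>8h2^j$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:steps}:}
At most $|B_j|$ steps have $v_t\in B_j$. Consider a step $t$ with $i_t>8h2^j$ and $v_t\notin B_j$, and let $D_t$ be the $j$-cell containing $v_t$. By Claim \ref{claim:old}, fewer than $8h2^j$ vertices of $C(X_{t-1})$ are $j'$-old for some $j'\leq j$, and they come first in the ordering. So $v_t$ is not $j$-old, that is, $D_t\cap X_{t-1}=\emptyset$. In particular, distinct steps of this kind have distinct cells.

The set $C(X_{t-1})$ is connected, meets $D_t$, and is larger than $D_t$. Hence it contains a vertex $b\in N_H(D_t)\subseteq B_j$. Charge step $t$ to $b$, and note that $b\notin X_{t-1}$.

Suppose that $h$ earlier steps were charged to the same vertex $b$. Their cells are distinct, are adjacent to $b$, and meet $X_{t-1}$. From $b$, follow a path into each of these cells, stopping just before the first vertex of $X_{t-1}$. This gives an $X_{t-1}$-pinned set of size at most $1+h2^j<i_t\leq|C(X_{t-1})|$, a contradiction. So each vertex of $B_j$ is charged at most $h$ times. $\Box$

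\medskip
Every positive integer $i$ satisfies $\log_2i\leq\log_2(8h)+|\{j\geq0:i>8h2^j\}|$. Since $u\leq m$, Claim \ref{claim:steps} gives
\[
\sum_{t=1}^u\log_2i_t\leq m\log_2(8h)+(h+1)\gamma m\sum_{j\geq0}2^{-j/2}=O(m).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rigid}
There is a constant $\kappa_0$ such that for all $G\in\G$, $S\subseteq V(G)$ and $m\geq1$, the graph $G$ has at most $(\kappa_0(|S|+1))^m$ subgraphs on $m$ vertices that are $S$-rigid.
\end{theorem}

\begin{proof}
Fix an $m$-vertex graph $H\in\G$, a set $X_0\subseteq V(H)$ and a map $\phi_0:X_0\to S$. By (F3), there are at most $(\alpha(|S|+1))^m$ choices up to isomorphism. Let $\Phi$ be the set of embeddings $\phi$ of $H$ in $G$ such that $\phi$ extends $\phi_0$, $\phi^{-1}(S)=X_0$, and $\phi(H)$ is $S$-rigid. It suffices to show that $|\Phi|\leq(2\Lambda^5/\epsilon)^m$. We may assume that $\Phi\neq\emptyset$.

We build a rooted tree. Each node is labelled by the restriction $\psi$ of a member of $\Phi$ to a set $X\supseteq X_0$, and the root is labelled by $\phi_0$. A node with $X=V(H)$ is a leaf. At any other node, let $c_1,\ldots,c_k$ be the ordering of $C=C(X)$ from Lemma \ref{lem:order}, and let
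\[
\F=\{(\phi(c_1),\ldots,\phi(c_k)):\phi\in\Phi\text{ extends }\psi\}.
\]

We claim that no random member of $\F$ is spread. Suppose that one is, and let $\phi'$ be a corresponding random extension of $\psi$ in $\Phi$.
\begin{itemize}
\item Suppose $|N_H(C)\cap X|\geq h$. By Lemma \ref{lem:disjoint}, some $h$ outcomes of $\phi'(C)$ are pairwise disjoint. Each is connected, avoids $\psi(X)$, and is adjacent to every vertex of $\psi(N_H(C)\cap X)$. So $G$ has a $K_{h,h}$-minor, a contradiction.
\item Suppose $C$ is a component of $H-X$, so that $N_H(C)\subseteq X$. Fix $\phi\in\Phi$ extending $\psi$. The random map $\phi'\circ\phi^{-1}$ shows that the petal $\pet{\phi(H)}{\phi(C)}$ is free. Its interior avoids $S$, since $X_0\subseteq X$. This contradicts the rigidity of $\phi(H)$.
\end{itemize}

So Lemma \ref{lem:dichotomy} provides sets $Y_1,\ldots,Y_k$. For each $i$ and each $y\in Y_i$, extend $\psi$ by $c_i\mapsto y$. If the result is a restriction of a member of $\Phi$, make it a child of the current node, joined by an edge of weight $\epsilon/(2i^5)$. Every member of $\Phi$ that extends $\psi$ extends some child. Hence every member of $\Phi$ labels a leaf.

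The edges from a node to its children have total weight at most $\sum_i1/(2i^2)<1$. So if the weight of a leaf is the product of the weights on its path from the root, then the leaves have total weight at most $1$. Each such path has at most $m$ edges, so by Lemma \ref{lem:order} each leaf has weight at least $(\epsilon/2)^m\Lambda^{-5m}$. The bound on $|\Phi|$ follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:count}}]
As $\G$ is infinite, a single vertex is a duplicable petal. So by Lemma \ref{lem:free}, a subgraph with no duplicable petal is $\emptyset$-rigid. Apply Theorem \ref{thm:rigid}.
\end{proof}

\begin{corollary}\label{cor:rigid}
If $G\in\G$ and $S\subseteq V(G)$, then $G(p)$ has an $S$-rigid subgraph with probability at most $4\kappa_0^2(|S|+1)^2p$.
\end{corollary}

\begin{proof}
Let $x=\kappa_0(|S|+1)\sqrt p$. An $S$-rigid subgraph on $m$ vertices has $m\geq2$ and at least $m/2$ edges. So the probability is at most $\min\{1,\sum_{m\geq2}x^m\}\leq4x^2$.
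\end{proof}

\section{Proof of main theorems}\label{sec:main}

The following lemma supplies the $O(n)$ sets of edges that we need when $q$ is finite.

\begin{lemma}\label{lem:local}
For all integers $q\geq1$ and $s\geq0$ there is a constant $M$ such that for every $G\in\G$ and every $S\subseteq V(G)$ with $|S|\leq s$, there are sets $E_x\subseteq E(G)$, for $x\in V(G)$, of size at most $M$ with the following property.

Suppose that $R\subseteq G$ contains fewer than $q$ edges of each $E_x$, and that $R$ has a free petal with interior disjoint from $S$. Then $R$ has a free petal $\pet RC$ with $C\cap S=\emptyset$ such that $E(\pet RC)\subseteq E_x$ for every $x\in C$.
\end{lemma}

\begin{proof}
Order $V(G)$ as in (F4), and put $S_v=S\cup W_q(v)$. Let $A_v$ consist of the edges of $G[S_v]$ and the edges of all $S_v$-rigid subgraphs of $G$ with fewer than $q$ edges. By Theorem \ref{thm:rigid}, $|A_v|$ is bounded in terms of $q$ and $s$. Hence so is the size of
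\[
E_x=\bigcup_{v\in W_q(x)}A_v.
\]

Let $R$ be as in the statement. For $v\in V(R)-S$, let $C_v$ be the vertex set of the component containing $v$ of the subgraph of $R-S$ induced by the vertices $x\geq v$. Call $v$ \emph{active} if $\pet R{C_v}$ has at least $q$ edges or $C_v$ contains the interior of a free petal of $R$. Some component of $R-S$ contains such an interior, and its smallest vertex is active. Let $v$ be the largest active vertex.

Let $D$ be the vertex set of a component of $R[C_v]-v$. Then $D=C_u$ for the smallest vertex $u$ of $D$, and $u>v$ is not active. So $\pet RD$ has fewer than $q$ edges, and $|D|<q$ because $D\cup\{v\}$ is connected. Every $y\in N_R(D)-S$ other than $v$ is smaller than $v$, and is joined to $v$ through $D$ by a path of length at most $|D|+1\leq q$. Thus $N_R(D)\subseteq S_v$.

It follows that any petal of the graph $\pet RD$ with interior disjoint from $S_v$ is a petal of $R$ with interior in $D$. Such a petal is not free, since $u$ is not active. So $\pet RD$ is $S_v$-rigid, and its edges lie in $A_v$. The remaining edges of $\pet R{C_v}$ join $v$ to $S_v$. Therefore
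\[
E(\pet R{C_v})\subseteq A_v\subseteq E_v.
\]

By assumption, then, $\pet R{C_v}$ has fewer than $q$ edges. This has two consequences. First, $|C_v|\leq q$, so $v\in W_q(x)$ for every $x\in C_v$. Second, as $v$ is active, some $C\subseteq C_v$ is the interior of a free petal of $R$. For every $x\in C$ we get $E(\pet RC)\subseteq A_v\subseteq E_x$.
\end{proof}

By Lemmas \ref{lem:upper} and \ref{lem:obs}, it remains to prove the two probability bounds in Theorem \ref{thm:main}.

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} for $\D_r$ and $\chi_r^\ell$}]
Suppose that $G(p)\notin\P$, and let $R$ be a minimal subgraph of $G(p)$ that is not in $\P$. Then $R$ has no isolated vertex.

Every petal $\pet RC$ is a $\P$-obstruction. For $\D_r$, this holds because $R$ has minimum degree at least $r$. For $\chi_r^\ell$, take lists of size $r$ from which $R$ is not colorable, and color $R-C$ from them by minimality. Deleting from the list of each $v\in C$ the colors of its neighbors outside $C$ gives the lists required in Definition \ref{def:obs}. So by Lemma \ref{lem:free}, every free petal of $R$ has type at least $q$.

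If $q=\infty$, then $R$ is $\emptyset$-rigid. By Corollary \ref{cor:rigid}, $G(p)$ has such a subgraph with probability $O(p)$.

If $q<\infty$, take the sets $E_x$ from Lemma \ref{lem:local} with $S=\emptyset$; they do not depend on $R$. Either $R$ is $\emptyset$-rigid, or the lemma shows that $R$ contains at least $q$ edges of some $E_x$. So the probability is at most $O(p)+n\binom Mqp^q$.
\end{proof}

For colorability we need one more lemma. It says that once a bounded set of vertices is given color $1$, a small free petal can block a coloring of its heart only if that coloring uses many colors. Colors are taken from $\{1,\ldots,r\}$.

\begin{lemma}\label{lem:except}
Let $q=q(\G,\chi_r)$. There is a constant $s$ such that every $G\in\G$ has a set $S$ of at most $s$ vertices with the following property. Let $F\subseteq G$ be a free petal with heart $I$, and let $g$ be a coloring of $I$ that gives color $1$ to all of $I\cap S$. If $g$ does not extend to a proper $r$-coloring of $F$, then
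\begin{equation}\label{eq:cost}
|E(F)|+\binom{|g(I)|}2\geq q.
\end{equation}
In particular, if $q=\infty$ then $g$ always extends.
\end{lemma}

\begin{proof}
Start with $S_0=\emptyset$. As long as $S_{j-1}$ lacks the property, choose a counterexample $(F_j,I_j,g_j)$ and put $S_j=S_{j-1}\cup I_j$. Repetitions are allowed. Each $I_j$ has fewer than $h$ vertices by Lemma \ref{lem:free}, so it suffices to bound the number of steps.

If there are sufficiently many steps, then by (F5) there are $2t_0+1$ indices whose hearts pairwise intersect in the same set $Z$. Discard the smallest of these indices, and let $A$ be the set of the others. For each $j\in A$ we have $Z\subseteq I_j\cap S_{j-1}$, so $g_j$ gives color $1$ to all of $Z$.

By Lemma \ref{lem:disjoint}, we can choose $h$ copies of $F_j$ with heart $I_j$, for each $j\in A$, so that all $2t_0h$ interiors are pairwise disjoint and avoid $\bigcup_{j\in A}I_j$. For each $j\in A$, keep one copy intact. Merge each nonempty color class of $g_j$ into a single vertex by contracting it together with the interior of a further copy, using a different copy for each class. Each interior is adjacent to every vertex of $I_j$, so the $|g_j(I_j)|$ merged vertices form a clique. Let $J_j$ be the graph formed by this clique and the intact copy.

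The graph $J_j$ is not $r$-colorable, since after permuting colors a coloring of $J_j$ would extend $g_j$. It has fewer than $q$ edges, since \eqref{eq:cost} fails for $F_j$. Performing these contractions for all $j\in A$ gives a minor of $G$ that contains all the graphs $J_j$. They are pairwise disjoint if $Z=\emptyset$. Otherwise they share exactly one vertex $z$, formed from the classes of color $1$.

Let $J_j'$ be a minimal non-$r$-colorable subgraph of $J_j$, and note that $J_j'$ is $2$-connected. Either $t_0$ of the graphs $J_j'$ are pairwise disjoint, or $t_0$ of them contain $z$. In both cases we have $t_0$ petals with disjoint interiors and a common heart, namely $\emptyset$ or $\{z\}$. By Lemma \ref{lem:folio}, one of them is duplicable. It is a $\chi_r$-obstruction of type less than $q$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} for $\chi_r$}]
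Let $S$ be the set given by Lemma \ref{lem:except}. Call a proper $r$-coloring of a subgraph of $G$ \emph{good} if all vertices of $S$ in that subgraph have color $1$.

First let $q=\infty$. If $G(p)$ has no good coloring, let $R$ be a minimal subgraph of $G(p)$ with no good coloring. It has no isolated vertex. For a connected set $C\subseteq V(R)-S$, the graph $R-C$ has a good coloring, and this does not extend to $\pet RC$. By Lemma \ref{lem:except}, $\pet RC$ is not free. So $R$ is $S$-rigid, and Corollary \ref{cor:rigid} gives the bound $O(p)$.

Now let $q<\infty$, and take the sets $E_x$ from Lemma \ref{lem:local}. For a set $E$ of edges, let $E^+$ be the union of $E$ and the sets $E_y$ over all ends $y$ of edges in $E$. The sets $E_x^{++}$ have bounded size. So with probability $1-O(p+np^q)$,
\begin{enumerate}
\item[(i)] $G(p)$ has no $S$-rigid subgraph, and
\item[(ii)] $G(p)$ contains fewer than $q$ edges of each $E_x^{++}$.
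\end{enumerate}
We show that (i) and (ii) imply that $G(p)$ has a good coloring.

Put $R_0=G(p)$. While $R_{i-1}$ has an edge, apply Lemma \ref{lem:local} to $R_{i-1}$ with its isolated vertices removed; this is possible by (i) and (ii). We obtain a free petal $F_i=\pet{R_{i-1}}{C_i}$ with $C_i\cap S=\emptyset$ and $E(F_i)\subseteq E_x$ for all $x\in C_i$. Put $R_i=R_{i-1}-C_i$. The process ends with an edgeless graph $R_u$ that contains $S$.

Give all vertices of $R_u$ color $1$. For $i=u,u-1,\ldots,1$, extend the coloring from $R_i$ to $R_{i-1}$ so that the sum of the colors on $C_i$ is as small as possible. As long as this succeeds, the current graph satisfies the following.
\begin{enumerate}
\item[($\star$)] Every vertex $y$ of color $a$ is joined, by edges in $E_y$, to vertices of each of the colors $1,\ldots,a-1$.
\end{enumerate}
Indeed, a vertex of $C_i$ with no neighbor of some smaller color in $F_i$ could be given that color.

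Suppose that the coloring of $R_i$ does not extend to $R_{i-1}$. Let $k$ be the number of colors on the heart of $F_i$, and fix $x\in C_i$. By Lemma \ref{lem:except}, $|E(F_i)|+\binom k2\geq q$. Since $E(F_i)\subseteq E_x$, it follows from (ii) that $k\geq2$. Some heart vertex has a color $a\geq k$; call it $y_a$. By ($\star$), it is joined by edges in $E_{y_a}\subseteq E_x^+$ to vertices $y_1,\ldots,y_{a-1}$ of colors $1,\ldots,a-1$.

For each $b\leq a$, property ($\star$) gives $b-1$ edges of $R_i$ that lie in $E_{y_b}\subseteq E_x^{++}$ and join $y_b$ to vertices of smaller colors. These $\binom a2$ edges are distinct, and none of them is in $F_i$. So $G(p)$ contains at least $|E(F_i)|+\binom k2\geq q$ edges of $E_x^{++}$, contrary to (ii).
\end{proof}

\begin{proof}[{\bf Proof of Corollaries \ref{cor:color} and \ref{cor:planar}}]
A graph that is not $r$-colorable has a subgraph of minimum degree at least $r$. So a $\chi_r$-obstruction has at least $\binom{r+1}2$ edges, with equality only for $K_{r+1}$. Duplicating $K_{r+1}$ over a heart of size $0$ or $1$ gives $tK_{r+1}$ or $K_1\vee tK_r$. This proves the first two assertions of Corollary \ref{cor:color}. Since $tK_4$ is planar, it also proves Corollary \ref{cor:planar}.

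If $r\leq5$, then every $\chi_r$-obstruction $F$ has a $K_{r+1}$-minor \cite{RST}. Then $F\wedge_tI$ has $K_1\vee tK_r$ or $tK_{r+1}$ as a minor, according as the branch sets meet the heart $I$ or not. So if $\G$ excludes a graph of each of these two forms, then $q(\G,\chi_r)=\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:surface}}]
Let $\G$ be the family of graphs embeddable in a fixed surface, and let $F$ be a duplicable petal with heart $I$. Since the graphs $K_{3,t}$ have unbounded Euler genus, $|I|\leq2$. Let $F^+$ be obtained from $F$ by making $I$ a clique. The union of $t$ copies of $F^+$ sharing this clique is a minor of $F\wedge_{t+1}I$. If $F^+$ is not planar, then this union has Euler genus at least $t$, by the additivity of Euler genus over clique-sums of order at most two \cite{Miller}. So $F^+$ is planar. Conversely, if $|I|\leq2$ and $F^+$ is planar, then every $F\wedge_tI$ is planar.

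Thus the duplicable petals, and hence the thresholds, are the same as for planar graphs. This observation also underlies \cite{HJW}. Planar graphs are $5$-degenerate, $5$-choosable \cite{Tho} and $4$-colorable \cite{AH}, so Lemma \ref{lem:obs} gives the entries equal to $1$. The other two entries for colorability follow from Corollary \ref{cor:color}, and the entries marked $(*)$ are proved in \cite{LW}. The last three follow from Lemma \ref{lem:values}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Liu and Wei also asked for sharp thresholds. For the three properties considered here, none exists when $q=q(\G,\P)$ is finite. If $p=o(n^{-1/q})$, then the probability that $G(p)\notin\P$ tends to zero. But if $p=\lambda n^{-1/q}$ for any fixed $\lambda>0$, then for the graphs in Lemma \ref{lem:upper} this probability stays bounded away from zero.

By Lemma \ref{lem:folio}, a petal is duplicable if and only if $F\wedge_{t_0}I\in\G$, and $t_0$ can be computed from the excluded minors. So for each $k$, deciding whether $q(\G,\P)\leq k$ is a finite computation. We have not carried out this computation for the integer $q_0$ in Table \ref{table}.

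\begin{question}
Is $q_0=20$? Is it decidable from the excluded minors of $\G$ whether $q(\G,\P)=\infty$?
\end{question}

Finally, let $\R_r$ be the property of having no $r$-regular subgraph. Theorem \ref{thm:main} bounds its threshold from below, because $\D_r\subseteq\R_r$. However, that threshold is not governed by single petals, as the following example shows.

Take twelve vertices, called hubs, and partition them once into three sets of size four and once into four triples. To form $G_t$, add $t$ copies of $K_2$ complete to each of the $4$-sets and $t$ triangles complete to each triple. Let $\G$ consist of the minors of the graphs $G_t$. The graph $G_1$ is $5$-regular, and each added clique is incident with at most $12$ edges. So $p_\G^{\R_5}=O(n^{-1/12})$.

Now let $F$ be a duplicable petal with heart $I$, and consider $F\wedge_{13}I$ as a minor of some $G_t$. Each heart vertex has degree at least $13$, so its branch set contains a hub. Some copy of the interior avoids the hubs and so lies in one added clique. Hence every $F\wedge_kI$ is a subgraph of $4K_1\vee kK_2$ or of $3K_1\vee kK_3$. Neither has a $5$-regular subgraph, because $5$ is divisible by neither $2$ nor $3$.

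\begin{question}
Is $p_\G^{\R_r}$ always $\Theta(1)$ or $\Theta(n^{-1/q})$ for some integer $q$?
\end{question}

\appendix
\section{Appendix: planar obstructions}

\begin{lemma}\label{lem:ring}
Let $Q$ be a cycle of length $\ell\in\{3,4\}$ in a plane triangulation. Suppose that one side of $Q$ contains exactly $i\geq1$ vertices, all of degree at least $5$. Then $i\geq12-\ell$.
\end{lemma}

\begin{proof}
Call that side the inside. Clearly $i\geq2$. If $\ell=3$, then rerouting $Q$ around an inner face at one of its edges gives a $4$-cycle with $i-1$ vertices inside. So it suffices to treat $\ell=4$.

Take a counterexample with $i\leq7$ as small as possible. By minimality and the rerouting above, no triangle in the closed disc bounded by $Q$ has a vertex inside it. In particular, $Q$ has no inner chord. Each vertex of $Q$ has at least two neighbors inside, since otherwise we could replace it by its unique such neighbor. So the number $b$ of edges from $Q$ to the inside is at least $8$.

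By Euler's formula, $3i+1$ edges are incident with inside vertices. Hence $5i\leq2(3i+1)-b$, that is, $i\geq b-2$, and so $b\leq9$. The inside neighbors of $Q$ form a closed walk $W$ of length $b-4\leq5$. This walk encloses the other inside vertices, of which there are at least $i-(b-4)\geq2$. By minimality, no cycle of length at most $4$ in $W$ encloses a vertex. So $W$ is a $5$-cycle enclosing exactly two vertices. Each of the two has at least four neighbors on $W$, so they have three common neighbors on $W$. Contracting $Q$ now gives a $K_{3,3}$-minor, a contradiction.
\end{proof}

\begin{lemma}\label{lem:values}
If $\G$ is the family of planar graphs, then $q(\G,\D_4)=11$, $q(\G,\D_5)=29$, and $11\leq q(\G,\chi_4^\ell)\leq20$.
\end{lemma}

\begin{proof}
Deleting an edge $uv$ from the octahedron or the icosahedron, and taking $\{u,v\}$ as the heart, gives a duplicable $\D_4$-obstruction of type $11$ or a duplicable $\D_5$-obstruction of type $29$.

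For the lower bounds, let $F$ be a duplicable obstruction of type $e$ with heart $I$ and $k$ interior vertices. After adding isolated vertices to the heart if necessary, $I=\{u,v\}$ and $F+uv$ is planar. In particular, $e\leq3k-1$.

\emph{The property $\D_4$.} We have $e\geq4k-|E(F-I)|$. For $k\leq3$, this contradicts $e\leq3k-1$. If $k=4$, then $F-I\neq K_4$, as otherwise contracting $uv$ would give $K_5$; so $e\geq11$. If $k\geq5$, then $e\geq2k\geq10$, and $e=10$ would force $F-I=K_5$.

\emph{The property $\D_5$.} If $k\geq12$, then $e\geq30$. Suppose that $k=11$ and $e\leq28$. Counting degrees shows that at most one edge meets $I$. So $F-I$ has at least $27$ edges, and it is a triangulation with one vertex of degree $4$ and ten of degree $5$. The cycle through the neighbors of the vertex of degree $4$ contradicts Lemma \ref{lem:ring}.

Now let $k\leq10$. Extend $F+uv$ to a triangulation $T$, which has at least six vertices. Suppose that $u$ has degree $\ell\leq4$ in $T$. The cycle through its neighbors contains $v$, and has $k+1-\ell$ vertices on its other side. This number lies between $1$ and $11-\ell$, contrary to Lemma \ref{lem:ring}. The same applies to $v$. So $T$ has minimum degree at least $5$ and at most $12$ vertices, which means that it is $5$-regular with $30$ edges. All of them except $uv$ must belong to $F$, so $e=29$.

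\emph{The property $\chi_4^\ell$.} The lower bound follows from $\D_4\subseteq\chi_4^\ell$ and Theorem \ref{thm:main}. For the upper bound we use a gadget of the kind found in Gutner's planar graphs that are not $4$-choosable \cite{Gut}. Glue two octahedra along a face $uvw$, delete $uv$, and take $\{u,v\}$ as the heart. This is a duplicable petal of type $20$. In the $i$th octahedron, let $x_i,y_i,z_i$ be the vertices opposite to $v,u,w$, respectively. Put $L(w)=\{1,2\}$, $L(x_i)=L(y_i)=\{i,3,4\}$ and $L(z_i)=\{3,4\}$. These lists have the sizes required in Definition \ref{def:obs}. If $w$ gets color $i$, then only the colors $3$ and $4$ remain for the triangle $x_iy_iz_i$.
\end{proof}

\end{document}
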